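# Disorder threshold for confined quasiparticle dynamics in one-dimensional polar lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak disorder can pin the dimers of a one-dimensional gas of hard-core polar bosons with hopping $J$ and dipole-dipole interaction (DDI) $V$. Numerical work has placed the required disorder at $W\propto1/V$. We prove that for two dimers the threshold at large $V$ is of order $J^4/V^3$. For a rigid cluster of $N$ bosons it is set by a collective hopping $J_*\propto J^N/V^{N-1}$. Random disorder $W\gg|J_*|$ keeps the return probability near one for all times, on a chain of any length. For $W\ll|J_*|$, no potential can hold the cluster on the infinite chain. In between, the infinite-time return probability and inhomogeneity parameter converge to scaling functions of $W/|J_*|$. The confinement bound also covers a half-filled sixteen-site chain, where $W\gg J^8/V^7$ suffices.

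## I. Introduction

Polar lattice gases relax very slowly even when they are clean. Neighboring bosons bind into dimers that hop with amplitude $J_d=8J^2/7V$ [1]. The $1/r^3$ tail binds the dimers into clusters, which move only through their center of mass [2]. It also shatters the Hilbert space, and a tiny disorder was seen to cancel the high-order processes that eventually delocalize a state [3]. Recent numerical work has examined the role of the tail at intermediate coupling [4].

Zhang and Quezada [5] studied this stabilization by exact diagonalization. They found that two dimers are pinned above a turning disorder $W_c\sim1/V$, which they related to $J_d$. That law was fitted for $30\le V/J\le60$ in a 35-site dimer model.

The idea that the effective hopping of a composite particle sets its localization scale is well known, for instance for pairs in bichromatic lattices [6]. Rigorous cluster localization is known for low-energy droplets of the XXZ chain [7,8]. The dipolar states considered here can lie in the interior of the spectrum, and the disorder is far smaller than $J$. Perturbation theory alone does not settle their fate, because a small error in an effective Hamiltonian can matter at infinite time.

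In this paper we determine the threshold and the whole crossover for the full Hamiltonian. The hop of a single dimer changes the tail energy by an amount of order $V$, so it is not resonant. The first resonant process translates the entire cluster, and the exponent for two dimers is therefore 3 rather than 1.

Section II introduces the model and an exact effective Hamiltonian. Section III proves confinement above the threshold and escape below it. Section IV establishes the scaling law and applies it to two dimers. Section V treats half filling and other states, and Sec. VI concludes.

## II. Model

We consider $N\ge2$ hard-core bosons on an open chain of length $L\le\infty$, with

$$H=-J\sum_i(b_i^\dagger b_{i+1}+{\rm H.c.})+\sum_i\epsilon_in_i+VU,\qquad U=\sum_{i<j}\frac{n_in_j}{|i-j|^3}.\tag1$$

Unless stated otherwise, $\epsilon_i=W\omega_i$ with the $\omega_i$ independent and uniform in $[-1,1]$. We set $\lambda=J/V>0$.

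A Fock state is a set $y=\{y_1<\dots<y_N\}$, and we call $y_1$ its *position*. We write $|y-y'|=\sum_i|y_i-y_i'|$ for the hopping distance and $v_y=\sum_{i\in y}\epsilon_i$. The initial state is $x$, with $x_1=0$. Its resonant set is $R=\{y:U(y)=U(x)\}$.

We call $x$ **isolated** if there are $\delta>0$, $D<\infty$ and an integer $d\ge1$ such that

1. $|U(y)-U(x)|\ge\delta$ for $y\notin R$;
2. $y_N-y_1\le D$ for $y\in R$;
3. $|y-y'|\ge d$ for distinct $y,y'\in R$.

At most $2^D$ members of $R$ share a position. We call $x$ **rigid** if it is isolated on $\mathbb Z$ and $R$ consists of its translates $x+a$. Then $d=N$, and we define

$$J_*=(-1)^N\mathcal A\,\frac{J^N}{V^{N-1}},\qquad \mathcal A=\sum_{\rm paths}\ \prod_{j=1}^{N-1}\frac1{U(x)-U(y^{(j)})}.\tag2$$

The sum runs over $N$-hop paths $x\to y^{(1)}\to\dots\to y^{(N-1)}\to x+1$.

Constants $C,c>0$ depend only on $N,\delta,D,d$, and also on $\mathcal A$ when $J_*$ appears. They never depend on $L$ or on time. We assume $\lambda\le c$ and $W\le cV$ throughout.

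The observables are the return probability and the inhomogeneity parameter,

$$\Lambda(t)=|\langle x|e^{-iHt}|x\rangle|^2,\qquad \eta(t)=\frac{N_0(t)/N-N/L}{1-N/L},$$

where $N_0(t)$ is the mean number of bosons on the sites of $x$. A bar denotes the upper limit of the time average over $[0,t]$ as $t\to\infty$.

**Lemma 1.** Let $x$ be isolated. There are a real symmetric matrix $h$ on $\ell^2(R)$ and an isometry $\Omega$ with $H\Omega=\Omega h$ and $\|\Omega-1\|\le C\lambda$. They have the following properties.

- (a) $|h_{yy'}|\le V(C\lambda)^{|y-y'|}$ for $y\ne y'$.
- (b) $h_{yy'}-\delta_{yy'}v_y$ is Lipschitz in $\epsilon$, for the supremum norm, with constant $(C\lambda)^{\max(2,|y-y'|)}$.
- (c) If $x$ is rigid, the chain is $\mathbb Z$ and $\epsilon=0$, then $h$ is translation invariant and $h_{x,x+1}=J_*+O(V\lambda^{N+1})$.

The construction is that of des Cloizeaux [9], and the proof is in the Appendix. Since $H\Omega=\Omega h$ is exact,

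$$\sup_t\|e^{-iHt}|x\rangle-e^{-iht}|x\rangle\|\le C\lambda.\tag3$$

We write $h^0$ for $h$ at $\epsilon=0$.

## III. Dynamical confinement

**Theorem 1.** For every isolated state, on every chain,

$$\mathbb E\Big[\sup_{t}\big(1-\Lambda(t)\big)\Big]\le C\kappa,\qquad \kappa=\lambda^2+\frac{J\lambda^{d-1}}W.\tag4$$

The proof combines two known ideas. Rare nonresonant stretches act as bottlenecks in one dimension [10]. Two regions with separated spectra cannot share an eigenvector [11].

### A. Barriers and level separation

Let $M$ be $h$ after a shift and a rescaling of energy. For a pair $y,y'$ write $r=|y_1-y_1'|$. Suppose that, for some $\mu>0$,

$$|M_{yy'}|\le Ce^{-(\mu+1)r}\qquad(y\ne y').\tag5$$

Fix an energy window $I$. An *$I$-solution* is a function $\psi$ with $M\psi=E\psi$, $E\in I$ and $|\psi(y)|\le1+|y_1|$. A position is *opaque* if every $I$-solution satisfies, for all $y$ at that position,

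$$|\psi(y)|\le\frac12\sup_{y'}\frac{e^{-\mu r}}{1+r}|\psi(y')|.\tag6$$

Positions with no member of $R$ count as opaque. For a set of sites $T$, let $P_T$ project on the members of $R$ contained in $T$.

**Lemma 2.** Let $T=[t_-,t_+]$, and suppose all positions within distance $m$ of $t_\pm$ are opaque. Then every $I$-solution obeys

$$\|[M,P_T]\psi\|\le C(1+|t_-|+|t_+|)\,e^{-\mu(m-D)}.$$

*Proof.* Put $\varphi(a)=\max(0,m-\min_\pm|a-t_\pm|)$ and

$$X=\sup_y\frac{|\psi(y)|e^{\mu\varphi(y_1)}}{1+|y_1|}<\infty.$$

The function $\varphi$ is 1-Lipschitz, so (6) bounds this ratio by $X/2$ at opaque positions. Elsewhere $\varphi=0$ and the ratio is at most 1. Hence $X\le1$.

A nonzero entry of the commutator joins a state inside $T$ to a state that is not inside $T$. Both positions are then within $r+D$ of one endpoint $t_\pm$. For given $r$ there are at most $C(1+r)$ such pairs. On them,

$$|\psi|\le(1+|t_\pm|+r+D)e^{-\mu(m-D-r)}.$$

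Multiplying by (5) and summing over $r$ proves the claim. ∎

**Lemma 3.** Fix finite sets $T\subset T'$. Let $A$ and $B$ be the compressions of $h$ to $P_T$ and $P_{T'}-P_T$. Then

$$\mathbb P\{{\rm dist}({\rm spec}\,A,{\rm spec}\,B)\le\gamma W\}\le C|T'|^3\gamma.$$

*Proof.* Raise all $\epsilon_i$ with $i\in T$ by the same amount $\tau$. States in $P_T$ have $N$ bosons in $T$, and all other states have at most $N-1$. By Lemma 1(b) and the min-max principle, each ordered eigenvalue of $A$ rises at rate at least $N-C\lambda^2$. Each eigenvalue of $B$ rises at rate at most $N-1+C\lambda^2$.

A given pair of eigenvalues is thus within $\gamma W$ only on a $\tau$-interval of length at most $4\gamma W$. Lines in this direction enter the cube $[-W,W]^T$ through $|T|$ faces, so the probability for the pair is at most $2|T|\gamma$. There are at most $C|T'|^2$ pairs. ∎

**Lemma 4.** Let $x\subset T_{k_0}\subset T_{k_0+1}\subset\cdots$ exhaust the chain, with $|T_k|\le C8^k$. Put $P_k=P_{T_k}$ and $\sigma_k=u8^{-k}$, where $0<u\le1/2$. Assume, for all $k\ge k_0$, that

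- every $I$-solution obeys $\|[M,P_k]\psi\|\le e_k$;
- the compressions of $M$ to $P_k$ and $P_{k+1}-P_k$ have spectra more than $2(e_k+e_{k+1})/\sigma_k$ apart.

Then $M$ has pure point spectrum in $I$. Any orthonormal eigenbasis for $I$ splits into two classes:

- at most $C8^{k_0}$ *inner* vectors, with $\|(1-P_j)\psi\|^2\le2\sigma_j^2$ for all $j\ge k_0$;
- *outer* vectors, with $\sum_{\rm outer}|\psi(x)|^2\le Cu^28^{-k_0}$.

*Proof.* For an $I$-solution, $P_k\psi$ and $(P_{k+1}-P_k)\psi$ solve the eigenvalue equations of the two compressions up to errors of norm at most $e_k+e_{k+1}$. The energy is farther than $(e_k+e_{k+1})/\sigma_k$ from one of the two spectra. So one of these two vectors has norm at most $\sigma_k$.

If $\psi\neq0$, there is a first index $k(\psi)\ge k_0$ with $\|P_k\psi\|>\sigma_k$. This inequality persists for larger $k$. Therefore

$$\|(1-P_j)\psi\|^2\le\sum_{i\ge j}\sigma_i^2\le2\sigma_j^2\qquad(j\ge k(\psi)),$$

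and every $I$-solution is square summable. By the generalized eigenfunction expansion [12], spectrally almost every energy in $I$ has a nonzero $I$-solution. The spectrum in $I$ is thus pure point.

A normalized eigenvector with $k(\psi)=k$ has $\|P_k\psi\|^2\ge1/2$. There are consequently at most $2\,{\rm Tr}P_k\le C8^k$ of them in the basis. Call those with $k=k_0$ inner. The others have $|\psi(x)|\le\sigma_{k-1}$, and summing over $k>k_0$ gives the last bound. ∎

### B. Return probability

*Proof of Theorem 1.* We may assume $\kappa\le c$. Set

$$M=h/W,\qquad\rho=\sqrt\kappa,\qquad e^{-\mu}=\kappa^{1/(4d)},\qquad I=\{E:|E-M_{xx}|\le\rho/2\}.$$

Lemma 1(a) and $\lambda\le\sqrt\kappa$ give, for $y\neq y'$,

$$|M_{yy'}|\le C\kappa(C\lambda)^{|y-y'|-d}\le C\kappa^{3/4}e^{-(\mu+1)r}.\tag7$$

Call a position *detuned* if every $y\in R$ there satisfies

$$|h^0_{yy}+v_y-h^0_{xx}-v_x|\ge\rho W.$$

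By Lemma 1(b), such a $y$ has $|M_{yy}-E|\ge\rho/4$ for $E\in I$. The eigenvalue equation and (7) then give (6) with $C\kappa^{1/4}$ in place of $1/2$. Detuned positions are therefore opaque.

Let $a\notin x$, and condition on the potential on $x$ and on all sites to the right of $a$. This decides which positions to the right of $a$ are detuned. The variable $\epsilon_a$ is still free, and it enters $v_y$ for each $y$ at position $a$. So $a$ is detuned with conditional probability at least $1-2^D\rho$.

For $k\ge1$ let $m_k=4d(k+1)+D$. Choose a large constant $\ell$. On each side of the origin, the range $8^{k-1}\ell<|a|\le8^k\ell$ then contains $4^k$ disjoint runs of $2m_k+1$ positions. Examined from right to left, each run is entirely detuned with conditional probability at least $(1-C_1\rho)^k$, for a constant $C_1$. The probability that some range has no detuned run is at most

$$2\sum_{k\ge1}\big[1-(1-C_1\rho)^k\big]^{4^k}\le C\rho^4.$$

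To see this, bound a term by $(C_1\rho k)^{4^k}$ when $C_1\rho k\le1/2$, and by $\exp(-2^k)$ otherwise.

Outside this event, let $T_k$ join the centers of two detuned runs at scale $k$, one on each side. Let $T_0=x$. Lemma 2 allows

$$e_k=C8^k\kappa^{k+1}.$$

For $k=0$ this follows directly from the first inequality in (7).

Fix $u\in(0,1/4]$. Lemma 4 requires a level separation of $C64^k\kappa^{k+1}/u$ at scale $k$. There are at most $C8^{4k}$ possible pairs $(T_k,T_{k+1})$. By Lemma 3 and a union bound, the separation fails at some scale with probability at most

$$\sum_{k\ge0}C8^{9k}\kappa^{k+1}/u\le C\kappa/u.$$

Otherwise Lemma 4 applies with $k_0=0$. An inner vector has $|\psi(x)|^2\ge7/8$, so there is at most one. The outer vectors carry weight at most $Cu^2$ in $|x\rangle$. The weight of $|x\rangle$ outside $I$ is at most

$$4\rho^{-2}\|(M-M_{xx})|x\rangle\|^2\le C\kappa.$$

A single eigenvector therefore carries all but $C(u^2+\kappa)$ of the weight. With (3), this yields

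$$\mathbb P\Big\{\sup_t(1-\Lambda(t))>C(u^2+\kappa)\Big\}\le C\kappa/u\qquad(0<u\le1/4).$$

Integrating this tail bound, and using $1-\Lambda\le1$, gives (4). ∎

### C. Inhomogeneity parameter and entanglement spectrum

Since $N_0\ge N\Lambda$, we have

$$1-\eta(t)\le\frac{1-\Lambda(t)}{1-N/L}.$$

Across any cut, the largest eigenvalue of the reduced density matrix is at least its diagonal entry in the initial configuration. That entry is at least $\Lambda(t)$. The gap between the two largest eigenvalues is thus at least $2\Lambda(t)-1$. For $\kappa\ll1$, Theorem 1 therefore proves at all times the memory and the entanglement gap that Ref. [5] observed numerically.

### D. Escape below the threshold

For a rigid state on $\mathbb Z$, identify $x+a$ with $a$ and let $S$ be the shift. For a matrix $M$ with eigenprojections $\Pi_E$, Wiener's theorem gives the time-averaged probability to go from $0$ to $a$:

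$$p_a(M)=\sum_E|\langle a|\Pi_E|0\rangle|^2.$$

By (3),

$$\bar\Lambda=p_0(h)+O(\lambda),\qquad\bar\eta=\sum_{|a|\le D}\frac{|x\cap(x+a)|}N\,p_a(h)+O(\lambda).\tag8$$

**Theorem 2.** Let $x$ be rigid with $\mathcal A\ne0$, on the chain $\mathbb Z$. For every potential with $|\epsilon_i|\le W$, random or not,

$$\bar\Lambda,\ \bar\eta\le C\big(W/|J_*|+\lambda\big)^{1/2}.$$

*Proof.* Put $F=J_*(S+S^\dagger)$. Lemma 1 gives

$$\|h-h^0_{xx}-F\|\le\beta:=C(W+\lambda|J_*|).$$

Let $\psi$ be a normalized eigenvector of $h-h^0_{xx}$ with eigenvalue $E$, and set $z=E+i\beta$. Then $\|(F-z)\psi\|^2\le2\beta^2$. The free Green function satisfies

$$|G_{00}(z)|=|z^2-4J_*^2|^{-1/2}\le(2|J_*|\beta)^{-1/2}.$$

By the Cauchy–Schwarz inequality and $\|(F-\bar z)^{-1}|0\rangle\|^2={\rm Im}\,G_{00}(z)/\beta$,

$$|\psi(0)|^2\le2\beta^2\,\frac{{\rm Im}\,G_{00}(z)}\beta\le(2\beta/|J_*|)^{1/2}.$$

Finally, $p_a(h)\le\sup_E\|\Pi_E|0\rangle\|^2$, and (8) completes the proof. ∎

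## IV. Interplay between dipole-dipole interaction and disorder

### A. Scaling law

Consider the one-particle chain

$$M_w=S+S^\dagger+w\sum_a\Big(\sum_{i\in x}\omega_{a+i}\Big)|a\rangle\langle a|,$$

whose localization is covered by Ref. [13]. Define

$$\Phi(w)=\mathbb E\,p_0(M_w),\qquad\Xi(w)=\sum_a\frac{|x\cap(x+a)|}N\,\mathbb E\,p_a(M_w),$$

and set $\Phi(\infty)=\Xi(\infty)=1$.

**Theorem 3.** Let $x$ be rigid with $\mathcal A\ne0$, on the chain $\mathbb Z$. If $\lambda\to0$ and $W/|J_*|\to w\in[0,\infty]$, then

$$\mathbb E\bar\Lambda\to\Phi(w),\qquad\mathbb E\bar\eta\to\Xi(w).$$

Both functions are continuous on $[0,\infty]$ and vanish at $w=0$.

Here the infinite-time average is taken before the limit of large $V$.

*Proof.* The cases $w=0$ and $w=\infty$ follow from Theorems 2 and 1. Fix $0<w<\infty$ and let $M=(h-h^0_{xx})/|J_*|$. If $J_*<0$, conjugate $M$ by $(-1)^a$, which leaves $p_a$ unchanged. By Lemma 1,

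$$M=M_w+K,\qquad|K_{ab}|\le\vartheta e^{-2|a-b|},$$

where $\vartheta\to0$ uniformly in $\omega$. By (8), it suffices to prove $\mathbb E|p_a(M)-p_a(M_w)|\to0$. Constants below may depend on $w$ and on the energy windows chosen.

*Step 1: opaque blocks.* The potential of $M_w$ is stationary, nonconstant and has a finite range of dependence, so it is nondeterministic. For such potentials the Lyapunov exponent $\chi$ is positive at Lebesgue-almost every energy, by the Kotani–Simon theorem [14]. Fix such an energy $E$.

By Oseledets' theorem there are almost surely two independent solutions $u_\pm$ with

$$|u_\pm(a)|\le e^{\mp\chi a+o(|a|)}.$$

The Green function built from them obeys, for every $\zeta>0$,

$$|G(a,b)|\le C_{\omega,\zeta}\,e^{\zeta(|a|+|b|)-\chi|a-b|}.$$

Call a block of $n$ consecutive positions *good* if each $a$ in it has a vector $g_a$, supported in $[a-n,a+n]$, with

$$\|g_a\|_1\le e^n,\qquad\big\|(M_w-E)g_a-|a\rangle\big\|_1\le e^{-\chi n/2}.\tag9$$

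Truncating $G(a,\cdot)$ shows that a block is good with probability tending to one as $n\to\infty$.

Let $\mu=\min(\chi/4,1/2)$. If $M\psi=E'\psi$, then

$$\psi(a)=\big(\langle a|-\langle g_a|(M_w-E)\big)\psi+\langle g_a|(E'-E-K)\psi.$$

Let $X$ be the supremum in (6). By (9), the first term is at most $(n+2)e^{\mu(n+1)-\chi n/2}X$. The second is at most $C_n(|E'-E|+\vartheta)X$.

Fix $n\ge D$ so large that the first bound is below $X/4$, that $e^{\mu n}\ge8^{11}$, and that a block is bad with probability at most $2^{-7}$. Then choose an open window $I(E)\ni E$ so that the second bound is below $X/4$ for all small $\vartheta$. Every position in a good block is now opaque for $I(E)$.

*Step 2: all scales.* Tile $\mathbb Z$ by blocks. Whether a block is good depends only on the $\omega_i$ within distance $n+D$ of it. Each block is thus independent of the collection of all others, apart from its six nearest neighbors. The Lovász local lemma [15] then shows that $j$ consecutive blocks are all good with probability at least $2^{-j}$.

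For large $k$, the range $8^{k-1}<|a|\le8^k$ contains $c8^k/k$ independent runs of $2k+1$ blocks on each side. A good run exists on both sides, except with probability $2\exp(-c2^k/k)$.

Let $T_k$ join the centers of these runs. Lemma 2, with $m=kn$, gives $e_k=C8^{-10k}$. With $u=1/2$, Lemma 4 needs a level separation of $C8^{-9k}$. By Lemma 3 and a union bound over endpoints, this fails with probability at most $C8^{-2k}$. So Lemma 4 applies to $I(E)$ with probability tending to one as $k_0\to\infty$, uniformly for small $\vartheta$.

*Step 3: the limit.* Let $\nu_\omega$ be the spectral measure of $|0\rangle$ for $M_w$. The variable $\omega_0$ multiplies $w$ times a projection that fixes $|0\rangle$. Spectral averaging [16] therefore makes $\mathbb E\nu_\omega$ absolutely continuous.

The windows $I(E)$ cover a set of full Lebesgue measure. Given $\xi>0$, finitely many of them have a union $I$ with $\mathbb E\nu_\omega(I^c)\le\xi$. Choose $k_0$ so that Lemma 4 applies to all these windows with probability at least $1-\xi$, and so that the outer vectors have total weight at most $\xi$. Call this event $\mathcal G$. It depends on the parameters $(V,W)$.

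Fix $\omega$ and a subsequence of parameters along which $\omega\in\mathcal G$. The inner vectors are bounded in number and have uniformly decaying tails. Along a further subsequence they converge in norm to orthonormal eigenvectors $\phi_j$ of $M_w$. The eigenvalues of the $\phi_j$ are distinct, since a Jacobi matrix has simple point spectrum. The inner eigenvalues are then eventually distinct as well.

The spectral measures of $|0\rangle$ converge weakly to $\nu_\omega$, and $I^c$ is closed. So the part of $|0\rangle$ orthogonal to the inner vectors has limiting norm at most

$$\theta=(\xi+\nu_\omega(I^c))^{1/2}.$$

The same bound holds for the part orthogonal to the $\phi_j$. In the limit, both $p_a(M)$ and $p_a(M_w)$ are therefore within $2\theta$ of $\sum_j|\phi_j(0)\phi_j(a)|^2$. Hence

$$\limsup\ \mathbf 1_{\mathcal G}\,|p_a(M)-p_a(M_w)|\le4\theta$$

for every $\omega$. The reverse Fatou lemma and Jensen's inequality give

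$$\limsup\ \mathbb E|p_a(M)-p_a(M_w)|\le\xi+4\sqrt{2\xi}.$$

Since $\xi$ is arbitrary, convergence follows.

Convergence holds along every sequence with $W/|J_*|\to w$. A diagonal argument then shows that $\Phi$ and $\Xi$ are continuous on $[0,\infty]$. It also shows that the convergence is uniform in $W\le cV$. ∎

### B. Turning disorder of two dimers

Let $x=\{0,1,s,s+1\}$ with $s\ge4$. The initial state of Ref. [5] has $s=6$. Write $q_r=r^{-3}$ and $f_s=q_{s-1}+2q_s+q_{s+1}$, so that $2<U(x)=2+f_s<2.08$.

*The state is rigid.* Every four-boson state falls into one of three classes.

- If it has three consecutive occupied sites, then $U\ge2.125$.
- If it has at most one adjacent pair, then $U\le1+2q_2+2q_3+q_5<1.4$.
- Otherwise it consists of two dimers, and $U=2+f_{s'}$ is strictly decreasing in their distance $s'$.

So $U(x)$ is an isolated value, attained only by translates of $x$.

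*The amplitude is nonzero.* In each dimer the right boson must hop first, which leaves six paths in (2). Two of them move one dimer completely before the other. The other four pass through the state in which both dimers are stretched. Their sum is

$$\mathcal A=\frac1{\Delta_+^2(f_s-f_{s+1})}-\frac1{\Delta_-^2(f_{s-1}-f_s)}+\frac1{\Delta_0}\Big(\frac1{\Delta_+}+\frac1{\Delta_-}\Big)^2,\tag{10}$$

where

$$\Delta_\pm=\tfrac78+q_s-q_{s\pm2},\qquad\Delta_0=\tfrac74+q_{s-1}+q_{s+1}-q_{s-2}-q_{s+2}>0.$$

Writing $q_{r-1}-q_r=\int_{r-1}^r3t^{-4}dt$ gives the first of the following inequalities, and $\Delta_-\ge3/4$ gives the second:

$$\frac{f_{s-1}-f_s}{f_s-f_{s+1}}\ge\Big(\frac{s+2}{s+1}\Big)^4,\qquad\frac{\Delta_+}{\Delta_-}\le1+\frac{4}{3(s-2)^3}<\Big(\frac{s+2}{s+1}\Big)^2.$$

The first term of (10) thus exceeds the second in magnitude, and $\mathcal A>0$. For $s=6$ the three terms are approximately $167.3$, $-83.3$ and $3.0$, so

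$$J_*\approx87\,J^4/V^3.$$

Following Ref. [5], define the turning disorder $W_c$ as the infimum of those $W$ for which $\mathbb E\bar\eta\ge0.9$.

**Corollary.** For two dimers with $s\ge4$ on the infinite chain, every limit point $w$ of $W_c/J_*$ as $V/J\to\infty$ solves $\Xi(w)=0.9$. In particular,

$$c\,J^4/V^3\le W_c\le C\,J^4/V^3.$$

The upper bound also holds on every finite chain containing $x$.

*Proof.* The first claim follows from the uniform convergence in Theorem 3. Since $\Xi$ is continuous with $\Xi(0)=0$ and $\Xi(\infty)=1$, the solutions form a compact subset of $(0,\infty)$. For finite chains, use Theorem 1 and Sec. III C. ∎

## V. Half filling and other initial states

**Half filling.** Take $x=1100110011001100$ on $L=16$ sites, as in Ref. [5]. On a fixed finite chain every state is isolated. We show that $d=8$, so by Theorem 1 any disorder $W\gg J^8/V^7$ confines this state for all times.

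Let $c_r$ count the pairs at distance $r$ in a state $y\in R$. Let $\Gamma_r$ be $c_r$ minus its value in $x$. Then $\sum_{r\le15}\Gamma_r/r^3=0$ and $|\Gamma_r|\le7$. Comparing the powers of 13, 11, 7, 3 and 2 in the denominators gives

$$13^3\mid\Gamma_{13},\quad11^3\mid\Gamma_{11},\quad7^3\mid8\Gamma_7+\Gamma_{14},\quad27\mid\Gamma_9,\quad8\mid\Gamma_8.$$

Since $|\Gamma_{14}|\le2$, all these $\Gamma_r$ vanish. Thus

$$(c_7,c_8,c_9,c_{11},c_{13},c_{14})=(2,4,2,1,1,0).$$

The value $c_8=4$ forces $y=Y\cup(Y+8)$ for a four-element set $Y\subset\{0,\dots,7\}$. If $a_j$ counts the pairs of $Y$ at distance $j$, then $c_{8+j}=a_j$ and $c_j=2a_j+a_{8-j}$. It follows that $a_1=2$, $a_5=1$ and $a_6=a_7=0$.

Up to translation, $Y$ is therefore $\{0,1,4,5\}$, $\{0,1,2,5\}$ or $\{0,3,4,5\}$. The last two give $\Gamma_5=\Gamma_{15}=0$ and $\Gamma_{10}=1$, which leaves an uncancelled denominator $5^3$. So $R=\{x,x+1,x+2\}$ and $d=8$.

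**Every exponent occurs.** A block of $N$ consecutive bosons maximizes $U$, with gap $\delta\ge7/8$, and is therefore rigid. The sum (2) has a single positive term. Theorems 1–3 give it a threshold of exact order $J^N/V^{N-1}$.

**Other power laws.** The proofs of Theorems 1–3 are unchanged for an interaction $r^{-p}$. For all but countably many $p>0$, *every* finite Fock state on $\mathbb Z$ is isolated.

Indeed, if $x$ is not isolated, there are states of diverging diameter with $U\to U(x)$. Pass to a subsequence on which each pair distance is constant or divergent. Then $U(x)$ equals a sum of fewer than $N(N-1)/2$ terms $r^{-p}$. Such an identity is analytic in $p$ and false at $p=0$, so it has only countably many solutions. There are only countably many such identities.

## VI. Discussion and conclusion

We have shown that the disorder needed to stabilize a rigid polar cluster is set by its collective hopping $J_*$. For two dimers this is smaller than $J_d$ by a factor of order $(J/V)^2$. The bound above the threshold holds for all times and all chain lengths. On the infinite chain, the crossover is described by a one-particle model whose disorder is summed over the shape of the cluster.

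The results have three limitations. First, they are asymptotic in $V/J$ with unoptimized constants. They rule out $W_c\propto1/V$ as the large-$V$ law, but they do not test the data of Ref. [5] at particular values of $V$. Second, the constants depend on the particle number and on the gap $\delta$, so we make no claim about the thermodynamic limit at positive density. Third, for quasiperiodic potentials we prove only the escape bound of Theorem 2.

## Appendix: Effective Hamiltonian

We prove Lemma 1. Write

$$\hat H=H/V-U(x)=U-U(x)+\sum_i\alpha_in_i+\lambda\mathcal T,$$

where $\alpha_i=\epsilon_i/V$ and $\|\mathcal T\|\le2N$. Allow complex parameters with $|\lambda|,|\alpha_i|\le c_0$, choosing $c_0$ so that the last two terms together have norm at most $\delta/20$. Let $P$ project on $R$, and define

$$\Pi=\oint_{|z|=\delta/2}\frac{dz}{2\pi i}\,(z-\hat H)^{-1}.$$

The Neumann series gives $\|\Pi-P\|\le1/9$. On the range of $P$, put

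$$B=P\Pi P,\qquad\Omega=\Pi PB^{-1/2},\qquad h=VU(x)+VB^{-1/2}P\hat H\Pi PB^{-1/2}.$$

The operators $\Omega$ and $h/V-U(x)$ are analytic and bounded in the parameters. For real parameters, $\Omega$ is an isometry onto the range of $\Pi$, so $H\Omega=\Omega h$. At $\lambda=0$ we have $\Pi=P$, and hence $\|\Omega-1\|\le C\lambda$.

Expand $h/V$ in powers of $\lambda$. Each term of order $n$ contains $n$ factors $\mathcal T$, and its other factors are diagonal. Its $(y,y')$ entry therefore vanishes for $n<|y-y'|$. The term of order zero is $U(x)+{\rm diag}(v_y/V)$. The term of order one is $\lambda P\mathcal TP$, which does not depend on $\epsilon$. Cauchy's estimates in $\lambda$ and $\alpha$ give (a) and (b) for $\lambda,W/V\le c_0/2$.

For (c), translation invariance is inherited from $H$. No intermediate state of an $N$-hop path from $x$ to $x+1$ lies in $R$, because its center of mass has moved by a noninteger amount. At order $N$, all hops must therefore occur in just one of the three factors $B^{-1/2}$, $P\hat H\Pi P$ and $B^{-1/2}$. At $\epsilon=0$ the middle factor vanishes to order zero, so it must contain the hops. Each path contributes

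$$V(-\lambda)^N\oint\frac{dz}{2\pi i}\,\frac1z\prod_{j=1}^{N-1}\frac1{z+U(x)-U(y^{(j)})}.$$

The only enclosed pole is at $z=0$, and summing over paths gives (2). Cauchy's estimate bounds the higher orders by $CV\lambda^{N+1}$. ∎

## References

[1] L. Barbiero, C. Menotti, A. Recati, and L. Santos, Phys. Rev. B **92**, 180406 (2015).

[2] W. Li, A. Dhar, X. Deng, K. Kasamatsu, L. Barbiero, and L. Santos, Phys. Rev. Lett. **124**, 010404 (2020).

[3] W.-H. Li, X. Deng, and L. Santos, Phys. Rev. Lett. **127**, 260601 (2021).

[4] S. Gupta, A. S. Aramthottil, and L. Santos, arXiv:2610.18747.

[5] G.-Q. Zhang and L. F. Quezada, arXiv:2309.00839.

[6] G. Dufour and G. Orso, Phys. Rev. Lett. **109**, 155306 (2012).

[7] V. Beaud and S. Warzel, arXiv:1703.02465.

[8] A. Elgart, A. Klein, and G. Stolz, arXiv:1703.07483.

[9] J. des Cloizeaux, Nucl. Phys. **20**, 321 (1960).

[10] F. Huveneers, arXiv:2609.39462, and references therein.

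[11] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[12] M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[13] D. Damanik, A. Gorodetski, and V. Kleptsyn, arXiv:2504.08153.

[14] B. Simon, Commun. Math. Phys. **89**, 227 (1983).

[15] N. Alon and J. Spencer, *The Probabilistic Method* (Wiley), Lemma 5.1.1.

[16] J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).
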